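\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\Var}{\mathrm{Var}}
\begin{document}

\title{How much risk is left?\\ A sharp bound for historical option pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the residual risk of an optimally hedged call without expanding around the Gaussian. For independent, identically distributed price increments of zero mean, variance $\sigma^2$, skewness $\varsigma$ and excess kurtosis $\kappa$, the variance of the hedged position is at most $\sigma^2(\kappa+2-\varsigma^2)/4$, whatever the strike and the maturity. For multiplicative returns $G$ and strike $x_s$, the bound is $x_s^2[\mathrm{Corr}(G,1/G)^{-2}-1]/4$. In both cases the constant $1/4$ is the best possible, for every number of hedging dates. An average return of any size multiplies the bounds by at most four. For martingales with arbitrarily dependent increments, we find the optimal worst-case exponents with which the risk and the price approach their Gaussian values.
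\end{abstract}

\section{Introduction}

Two classical models allow the writer of an option to remove all risk: the continuous time model of Black and Scholes and the binomial model \cite{BSc,CRR}. With a historical distribution of returns, some risk remains. One can then choose the hedge which minimises the variance of the final wealth, and the price which makes the game fair \cite{BS,Schal,Schw}. Bouchaud and Potters \cite{BP} developed this scheme as a cumulant expansion, to first order in the average return, and explained how the Black--Scholes theory reappears in the Gaussian limit. Their residual risk $R^*$ is a difference of two terms, each growing with the maturity, which cancel in that limit. How nearly do they cancel for a given distribution, at a finite maturity and a finite average return?

Later work gives two kinds of answer. The first is exact but requires the whole distribution: Hubalek, Kallsen and Krawczyk \cite{HKK} write $R^*$ as a double complex integral. The second is asymptotic. The error due to discrete trading is known for small time steps, both for diffusions \cite{Toft,BKL,GT} and in the presence of jumps \cite{BT}. The closest results to ours are the kurtosis approximation of \v Cern\'y \cite{Cerny} and the expansion of \v Cern\'y, Denkl and Kallsen \cite{CDK}. The latter show that, for smooth pay-offs and L\'evy processes close to Brownian motion, the leading term of $R^*$ is proportional to the kurtosis minus the squared skewness; the accuracy of this approximation is assessed numerically. Kurtosis--skewness inequalities also govern Fukasawa's asymptotic lower bounds on discretisation errors \cite{Fuk}. We know of no earlier sharp bound on $R^*$ in terms of these moments which holds at all maturities.

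We prove such a bound. Let $G_1,\dots,G_N$ be independent copies of a variable $G$ of variance $\sigma^2\in(0,\infty)$. In the {\it additive} model the price is $x_k=x_{k-1}+G_k$, and $G$ has mean $m$, skewness $\varsigma$ and finite excess kurtosis $\kappa$. In the {\it multiplicative} model $x_k=x_{k-1}G_k$, the variable $G$ has mean $1+m$, $1/G$ has finite variance, and $G$, $x_0$ and the strike $x_s$ are positive. Set
\begin{equation}
\Lambda=\begin{cases}
\sigma^2\,(\kappa+2-\varsigma^2)&\text{(additive)},\\[2pt]
x_s^2\,\big[\mathrm{Corr}(G,1/G)^{-2}-1\big]&\text{(multiplicative)}.
\end{cases}
\label{Lambda}
\end{equation}
Our main result is that, {\it for every such distribution, every strike and every $N$,}
\begin{equation}
\boxed{\;R^*\le\frac{\Lambda}{4}\Big(1+\sqrt{1-(1+m^2/\sigma^2)^{-N}}\Big)^2\le\Lambda .\;}
\label{main}
\end{equation}
{\it For $m=0$ this reads $R^*\le\Lambda/4$, and the constant $1/4$ cannot be lowered, in either model and for any $N$.} The number $\Lambda$ vanishes exactly for two-point distributions, and tends to zero in the continuous time Gaussian limit. Both classical cases of perfect hedging are thus contained in one inequality.

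The paper is organised as follows. Section 2 proves (\ref{main}) and its sharpness, by comparing the risk of the hedged call with the variance of an unhedged digital option. Section 3 relates the bound to the terminal kurtosis and to the ambiguity of the price. Section 4 turns to dependent increments, for which (\ref{main}) fails, and finds the optimal exponents that replace it.

\section{A sharp bound on the residual risk}

\subsection{Wealth balance and optimal hedge}

All prices are discounted. We write $\av{\cdots}$ for the historical average, and $\av{\cdots}_k$ for the average conditional on the prices up to time $k$. The writer receives ${\cal C}$, pays $H=(x_N-x_s)^+$, and holds $\phi_k$ shares during the increment $\delta x_k=x_k-x_{k-1}$, so that
\[
\Delta W={\cal C}-H+\sum_{k=1}^N\phi_k\,\delta x_k .
\]
Here $\phi_k$ is a function of $x_0,\dots,x_{k-1}$ such that $\phi_k\delta x_k$ is square integrable. The residual risk $R^*$ is the infimum of $\av{\Delta W^2}$ over ${\cal C}$ and $\phi$. The optimal ${\cal C}$ gives $\av{\Delta W}=0$, and is therefore the fair game price.

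The solution of this problem is known \cite{Schw,HKK}; we recall it in the form that we need. Let $x\circ y$ denote $x+y$ in the additive model and $xy$ in the multiplicative one. Put
\[
\xi_k=\frac{G_k-\av G}{\sigma},\qquad \theta=\frac m\sigma,\qquad b=\frac1{1+\theta^2},\qquad Z_k=1-\theta\xi_k ,
\]
and define
\begin{equation}
V_k(x)=\big\langle Z_{k+1}\cdots Z_N\,(x\circ G_{k+1}\circ\cdots\circ G_N-x_s)^+\big\rangle .
\label{V}
\end{equation}
The weights $Z_k$ may be negative, like the effective distribution of \cite{BP}. For a function $f$ of one step, let
\[
\rho[f]=\min_{\alpha_0,\alpha_1}\av{(f-\alpha_0-\alpha_1\xi)^2}=\Var f-\av{\xi f}^2 .
\]
Regressing $V_k(x_k)$ on $\xi_k$ at fixed past gives
\begin{equation}
V_k(x_k)=\av{V_k(x_k)}_{k-1}+a_k\xi_k+\epsilon_k,\qquad a_k=\av{\xi_kV_k(x_k)}_{k-1},
\label{reg}
\end{equation}
where $\av{\epsilon_k^2}_{k-1}$ equals $\rho[V_k(x\circ G)]$ at $x=x_{k-1}$.

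Now $V_{k-1}(x_{k-1})=\av{V_k(x_k)}_{k-1}-\theta a_k$, and $\delta x_k=\ell_k(\theta+\xi_k)$ with $\ell_k=\sigma$ or $\sigma x_{k-1}$. The shortfall $Y_k=V_k(x_k)-{\cal C}-\sum_{i\le k}\phi_i\delta x_i$ therefore obeys $Y_k=Y_{k-1}+\chi_k(\theta+\xi_k)+\epsilon_k$, with $\chi_k=a_k-\phi_k\ell_k$. Hence
\[
\av{Y_k^2}_{k-1}=b\,Y_{k-1}^2+b^{-1}(\chi_k+b\theta Y_{k-1})^2+\av{\epsilon_k^2}_{k-1}.
\]
Since $Y_N=-\Delta W$, the optimum is reached for ${\cal C}=V_0(x_0)$ and $\chi_k=-b\theta Y_{k-1}$, and
\begin{equation}
R^*=\sum_{k=1}^Nb^{N-k}\av{\epsilon_k^2}.
\label{R}
\end{equation}
For $m=0$ the optimal hedge depends on the current price only, as in \cite{BP}. For $m\neq0$ the choice $\chi_k=0$ still has this property, and its risk $\sum_k\av{\epsilon_k^2}$ is at most $b^{1-N}R^*$.

It is enough to prove (\ref{main}) when $G$ takes finitely many values. Indeed, replace $G$ by its conditional averages $G^{(n)}$ on finer and finer finite partitions generating the Borel sets. In the additive model $G^{(n)}\to G$ in $L^4$. In the multiplicative model $G^{(n)}\to G$ in $L^2$ and almost surely. Moreover $1/G^{(n)}\to1/G$ in $L^2$, because by Jensen's inequality $1/G^{(n)}$ is dominated by the conditional average of $1/G$. In both models $\Lambda$ and $b$ converge, and $H$, $\xi_k$ and $Z_{k+1}\cdots Z_N$ converge in $L^2$. Next, $V_k(x_k)=\av{Z_{k+1}\cdots Z_NH}_k$, and $\|\av{XW}_k\|_2\le\|X\|_2\|W\|_2$ whenever $X$ is independent of the first $k$ steps. It follows that $V_k(x_k)$, $a_k$ and $\epsilon_k$ converge in $L^2$, so that (\ref{R}) converges as well. We assume finite support for the rest of Section 2.

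\subsection{The risk of a single step}

Let $E$ be the space of functions of $G$ which are orthogonal to $1$ and $\xi$ for the scalar product $\av{fg}$, and let $\Pi$ be the projection on $E$. The operator $e\mapsto\Pi(Ge)$ is symmetric on $E$.\footnote{This is the Jacobi matrix of the law of $G$ with its first two rows and columns removed, a standard object in the theory of associated orthogonal polynomials \cite{VA}.} Take an orthonormal basis of eigenfunctions $e_j$, with eigenvalues $\gamma_j=\av{Ge_j^2}$; these are positive in the multiplicative model. With $w_j=\av{\xi^2e_j}$ we have
\begin{equation}
\rho[f]=\sum_j\av{fe_j}^2,\qquad \sum_jw_j^2=\rho[\xi^2]=\kappa+2-\varsigma^2 .
\label{pars}
\end{equation}
The function $(G-\gamma_j)e_j$ has no component in $E$. Its average is zero, and its scalar product with $\xi$ is $\sigma w_j$. Therefore, at every point of the support,
\begin{equation}
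(G-\gamma_j)\,e_j=\sigma w_j\,\xi .
\label{key}
\end{equation}
This identity converts a component which cannot be hedged into a covariance with the price increment.

We apply it to a call. For $0\le t\le1$, define $r_{jt}(G)$ and $\lambda_j$ by
\begin{align*}
r_{jt}(G)&=(1-t)\gamma_j+tG, & \lambda_j&=1 &&\text{(additive)},\\
1/r_{jt}(G)&=(1-t)/\gamma_j+t/G, & \lambda_j&=x_s/\gamma_j &&\text{(multiplicative)}.
\end{align*}
For any price $z$,
\begin{equation}
(z\circ G-x_s)^+=L(G)+\lambda_j(G-\gamma_j)\int_0^1dt\;\ind{z\circ r_{jt}(G)>x_s},
\label{chord}
\end{equation}
where $L$ is affine. In the additive model this is the integral of the derivative from $\gamma_j$ to $G$, and $L=(z+\gamma_j-x_s)^+$. In the multiplicative model, write the left side as $G\,(z-x_s/G)^+$ and integrate the derivative of $q\mapsto(z-x_sq)^+$ from $1/\gamma_j$ to $1/G$; then $L=G\,(z-x_s/\gamma_j)^+$. Equations (\ref{key}) and (\ref{chord}) give
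\begin{equation}
\av{(z\circ G-x_s)^+e_j}=\sigma w_j\lambda_j\int_0^1dt\;\big\langle\xi\,\ind{z\circ r_{jt}(G)>x_s}\big\rangle .
\label{coef}
\end{equation}

The variable $r_{jt}(G)$ fluctuates less than $G$. To use this, write $\bar G=\av G$ and define the shift $s_{jt}$ by $s_{jt}\circ\bar G=r_{jt}(\bar G)$. The function $r_{jt}$ is non-decreasing, whereas $r_{jt}(G)-G$ (additive) or $r_{jt}(G)/G$ (multiplicative) is non-increasing. Thus $r_{jt}(G)$ lies between $s_{jt}\circ\bar G$ and $s_{jt}\circ G$. For any non-decreasing $F$ we obtain, pointwise,
\[
0\le\xi\,[F(r_{jt}(G))-F(s_{jt}\circ\bar G)]\le\xi\,[F(s_{jt}\circ G)-F(s_{jt}\circ\bar G)] .
\]
Since $\av\xi=0$, averaging yields
\begin{equation}
0\le\big\langle\xi\,\ind{z\circ r_{jt}(G)>x_s}\big\rangle\le\big\langle\xi\,\ind{z\circ s_{jt}\circ G>x_s}\big\rangle .
\label{contr}
\end{equation}

Now consider a finite combination of calls, with weights $p_i$ of either sign, together with the associated combination of digitals:
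\[
v(x)=\sum_ip_i\,(x\circ y_i-x_s)^+,\qquad u(x)=\sum_i|p_i|\,\ind{x\circ y_i>x_s}.
\]
By (\ref{coef}) and (\ref{contr}),
\[
|\av{v(x\circ G)e_j}|\le\sigma|w_j|\lambda_j\int_0^1dt\;\av{\xi\,u(s_{jt}\circ x\circ G)} .
\]
We square, apply the Cauchy--Schwarz inequality in $t$, and sum over $j$:
\begin{equation}
\rho[v(x\circ G)]\le\int\omega(ds)\,\av{\xi\,u(s\circ x\circ G)}^2,\qquad
\omega=\sigma^2\sum_jw_j^2\lambda_j^2\int_0^1dt\;\delta_{s_{jt}} .
\label{one}
\end{equation}
The essential point is that {\it the measure $\omega$ depends neither on $x$ nor on the $p_i$ and $y_i$}. The same measure therefore serves at all dates.

Its total mass is $\Lambda$. In the additive model this is (\ref{pars}). In the multiplicative model, insert $1/G=1/\gamma_j-(G-\gamma_j)/(\gamma_jG)$ and use (\ref{key}) to get $\av{e_j/G}=-\sigma w_j\av{\xi/G}/\gamma_j$. Consequently
\begin{equation}
\sigma^2\sum_j\frac{w_j^2}{\gamma_j^2}=\frac{\rho[1/G]}{\av{\xi/G}^2}=\frac{\Var(1/G)}{\av{\xi/G}^2}-1=\frac{\Lambda}{x_s^2}.
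\label{mass}
\end{equation}

\subsection{Zero average return}

When $m=0$, the weights in (\ref{V}) are probabilities, and the digital associated with $V_k$ is $u_k(x)=P(x\circ G_{k+1}\circ\cdots\circ G_N>x_s)$. For each fixed $s$, the sequence $u_k(s\circ x_k)$ is a martingale. It starts at $P_s=P(s\circ x_N>x_s)$ and ends at $\ind{s\circ x_N>x_s}$, so the variances of its increments add up to $P_s(1-P_s)$. Furthermore $\av{\xi_ku_k(s\circ x_k)}_{k-1}^2$ is at most the conditional variance of the $k$-th increment. Inserting (\ref{one}) into (\ref{R}), we find
\begin{equation}
R^*\le\int\omega(ds)\,P_s(1-P_s)\le\frac\Lambda4 .
\label{zero}
\end{equation}

\subsection{Arbitrary average return}

For $m\ne0$ the weights are signed, and their total variation can grow exponentially with $N$. The factor $b^{N-k}$ in (\ref{R}) compensates for this growth. Let
\[
c=\av{|Z_k|},\qquad \tilde Z_k=|Z_k|/c,\qquad \beta=c^2b .
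\]
Since $\av{Z_k}=1$ and $\av{Z_k^2}=1/b$, we have $b\le\beta\le1$ and $\Var\tilde Z_k=1/\beta-1$. The digital associated with $V_k$ is $c^{N-k}\tilde u_k$, where
\[
\tilde u_k(x)=\big\langle\tilde Z_{k+1}\cdots\tilde Z_N\,\ind{x\circ G_{k+1}\circ\cdots\circ G_N>x_s}\big\rangle\in[0,1].
\]
Fix $s$, and set $U_k=\tilde u_k(s\circ x_k)-\frac12$ and $d_k=\av{(U_k-U_{k-1})^2}_{k-1}^{1/2}$. Then $|\av{\xi_kU_k}_{k-1}|\le d_k$, so that (\ref{R}) and (\ref{one}) give
\begin{equation}
R^*\le\Lambda\,\sup_s\sum_{k=1}^N\beta^{N-k}\av{d_k^2}.
\label{drift}
\end{equation}

The sequence $U_k$ is no longer a martingale, but it satisfies $U_{k-1}=\av{\tilde Z_kU_k}_{k-1}$. Its drift $\mu_k=\av{U_k-U_{k-1}}_{k-1}$ is thus minus the conditional covariance of $\tilde Z_k$ and $U_k$. Hence $\mu_k^2\le(1/\beta-1)(d_k^2-\mu_k^2)$, that is, $|\mu_k|\le\sqrt{1-\beta}\,d_k$. It follows that
\[
\av{U_k^2}_{k-1}=U_{k-1}^2+2\mu_kU_{k-1}+d_k^2\ge\beta U_{k-1}^2+\big(d_k-\sqrt{1-\beta}\,|U_{k-1}|\big)^2 .
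\]
Multiply by $\beta^{N-k}$, average and sum. The terms in $U^2$ telescope, and $|U_k|\le\frac12$, so
\[
\sum_k\beta^{N-k}\Big\langle\big(d_k-\sqrt{1-\beta}\,|U_{k-1}|\big)^2\Big\rangle\le\frac14 .
\]
We also have $\sum_k\beta^{N-k}(1-\beta)\av{U_{k-1}^2}\le(1-\beta^N)/4$. By Minkowski's inequality, the sum in (\ref{drift}) is at most $\frac14(1+\sqrt{1-\beta^N})^2$. Since $\beta\ge b$, this completes the proof of (\ref{main}).

\subsection{Optimality of the constant}

Let $G$ take three values $g_0<g_1<g_2$ with probabilities $p$, $\varepsilon$ and $1-p-\varepsilon$. We obtain them from three fixed numbers, translated (additive) or rescaled (multiplicative) so that $m=0$. On three points any function coincides with a quadratic polynomial. Thus $\rho[f]=D\,f[g_0,g_1,g_2]^2$, where $D=\rho[G^2]$ and $f[g_0,g_1,g_2]$ is the second divided difference.

Choose as strike the price reached after $N-1$ steps $g_0$ and one step $g_1$. Put $l=1$ in the additive model and $l=x_s/g_1$ in the multiplicative one. With probability $p^{k-1}$ the first $k-1$ steps all equal $g_0$. In that case $V_k(x_{k-1}\circ G)$ is $p^{N-k}\,l\,(G-g_1)^+$ plus a convex function of $G$, and its second divided difference is at least $p^{N-k}l/(g_2-g_0)$. From (\ref{R}),
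\begin{equation}
R^*\ge\frac{D\,l^2}{(g_2-g_0)^2}\sum_{k=1}^Np^{k-1}p^{2(N-k)}=\frac{D\,l^2\;p^N(1-p^N)}{p(1-p)(g_2-g_0)^2}.
\label{lower}
\end{equation}
As $\varepsilon\to0$, the last denominator is equivalent to $\sigma^2$. In the additive model $\Lambda=D/\sigma^2$. In the multiplicative model $\rho[1/G]=D/(g_0g_1g_2)^2$ and $\av{\xi/G}\sim-\sigma/(g_0g_2)$, so (\ref{mass}) gives $\Lambda\sim Dl^2/\sigma^2$. Taking $p=2^{-1/N}$, we conclude that $R^*/\Lambda\to1/4$ in both models, for every $N$.

The additive bound remains sharp if $\kappa+2-\varsigma^2$ is prescribed and $N$ is left free. Take both spacings equal to $1/2$, $p=2^{-1/N}$, and $\varepsilon=O(N^{-2})$ with $N\to\infty$. Then $\sigma^2\sim1-p$, and (\ref{lower}) again gives $R^*/\Lambda\to1/4$. Here $D=p\varepsilon(1-p-\varepsilon)/(16\sigma^2)$, so $\kappa+2-\varsigma^2=D/\sigma^4\sim\varepsilon/[16(1-p)^2]$, which can be adjusted to any positive value.

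Finally, the constant $1/4$ does not survive a large average return. Take the additive model with values $0,\frac12,1$, without recentring, and $x_s=x_0+\frac12$. As $\varepsilon\to0$ we have $b\to p$, and the weights in (\ref{V}) concentrate on the step $0$. Thus $V_k(x)\to(x-x_s)^+$ and $R^*/\Lambda\to Np^N(1-p)$, which approaches $1/e$ for $p=N/(N+1)$ and large $N$. By continuity, the example tolerates a slightly negative lowest value, which removes the arbitrage. The best constant valid for all $m$ therefore lies between $1/e$ and $1$; we have not determined it.

\section{Residual risk, kurtosis and price ambiguity}

\subsection{The Gaussian limit}

In the additive model, the variance, skewness and kurtosis of the terminal price are $\sigma_T^2=N\sigma^2$, $\varsigma_T=\varsigma/\sqrt N$ and $\kappa_T=\kappa/N$. For $m=0$ our bound becomes
\begin{equation}
R^*\le\frac{\sigma_T^2}{4}\Big(\kappa_T-\varsigma_T^2+\frac2N\Big).
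\label{term}
\end{equation}
The kurtosis $\kappa_T$, which sets the curvature of the smile in \cite{BP}, thus also limits the risk at every strike. The term $2/N$ is the cost of discrete trading. It is the only term present for Gaussian increments, and it disappears when a L\'evy process is hedged more and more often.

If $\log G$ is Gaussian with variance $\nu^2\tau$, where $\tau$ is the time step, then $\mathrm{Corr}(G,1/G)=-e^{-\nu^2\tau}$. For the discretely hedged Black--Scholes model, (\ref{main}) therefore holds with $\Lambda=x_s^2(e^{2\nu^2\tau}-1)$, at any maturity and any drift.

\subsection{Long maturities}

The extremal distributions of Section 2.5 are rather special, but the bound has the right order for ordinary ones. Consider the additive model with $m=0$ and a fixed distribution which is not carried by a shifted lattice. Let $N\to\infty$ with $(x_s-x_0)/\sigma_T\to d$. Then
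\begin{equation}
R^*\longrightarrow\frac\Lambda4\,\Phi(d)\,[1-\Phi(d)],
\label{limit}
\end{equation}
where $\Phi$ is the standard normal distribution function. This is the value suggested by the approximations of \cite{Cerny,CDK}. At the money, it shows that (\ref{zero}) overestimates $\sqrt{R^*}$ by a factor of only two.

To prove (\ref{limit}) with only four moments, set $\sigma=1$, $n=N-k$ and $S_n=G_1+\dots+G_n$. We use two classical facts \cite{Petrov,Stone}, both uniform in $a$. The probability $P(a<S_n\le a+h)$ is $O((1+h)/\sqrt{n+1})$, and for fixed $h>0$ it equals $[h\,\Phi'(a/\sqrt n)+o(1)]/\sqrt n$. Up to an affine function of $y$, $V_k(x+y)$ equals
\[
\zeta_k(x,y)=\int_0^ydy'\,[u_k(x+y')-u_k(x)]\ge0 .
\]
The first fact gives $\zeta_k(x,y)=O((1+y^2)/\sqrt{n+1})$. Applied to $S_{N-1}$, it also gives $\av{\zeta_k(x_{k-1},y)}=O((1+y^2)/\sqrt N)$. Multiplying the two estimates and averaging over $y=G$, we get
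\[
N\av{\epsilon_k^2}=O\big(\sqrt{N/(n+1)}\big).
\]
By the second fact, $\sqrt n\,\zeta_k(x,y)-\frac12y^2\Phi'((x_s-x)/\sqrt n)$ tends to zero uniformly in $x$ for each $y$. By dominated convergence this also holds in mean square over $y=G$. The central limit theorem for $x_{k-1}$ then shows that, when $k/N\to t\in(0,1)$,
\[
N\av{\epsilon_k^2}\to\frac\Lambda4\,\Big\langle\frac1{1-t}\,\Phi'\Big(\frac{B_t-d}{\sqrt{1-t}}\Big)^2\Big\rangle ,
\]
with $B$ a Brownian motion. The convergence is dominated by a multiple of $(1-t)^{-1/2}$, so we may integrate over $t$. By It\^o's isometry the integral of the average is the variance of $\ind{B_1>d}$, which proves (\ref{limit}).

\subsection{The ambiguity of the price}

Call $Z$ a pricing kernel if it is square integrable, has mean one, and is orthogonal to all trading gains. The fair price is ${\cal C}=\av{Z^*H}$, with $Z^*=Z_1\cdots Z_N$. Since $bZ_k=1-b\theta(\theta+\xi_k)$, the kernel $Z^*$ equals $b^{-N}$ plus a trading gain. Hence $\av{(Z-Z^*)^2}=\av{Z^2}-b^{-N}$ for any other kernel. For the optimal hedge we also have $\av{ZH}-{\cal C}=\av{(Z-Z^*)Y_N}$. The Cauchy--Schwarz inequality, used as for good-deal bounds \cite{CSR}, and (\ref{main}) then give
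\begin{equation}
|\av{ZH}-{\cal C}|\le\sqrt{\Lambda\,\big(\av{Z^2}-b^{-N}\big)} .
\label{band}
\end{equation}
In the additive model, all kernels of bounded variance thus give prices in a band whose width does not grow with $N$, whereas the at-the-money price for $m=0$ grows like $\sqrt N$. This applies in particular when $Z$ is the fair game kernel of an operator who assigns other probabilities, and so another average return, to the same paths. If a non-negative kernel exists, (\ref{band}) also limits how negative the fair price can be.

\section{Dependent increments}

The discussion in \cite{BP} allows increments which are uncorrelated without being independent. No bound uniform in $N$ can hold in that generality. Take $\delta x_k=\hat\sigma\varepsilon_k$, with independent fair signs $\varepsilon_k$ and an independent, bounded, random volatility $\hat\sigma>0$. All trading gains have zero mean given $\hat\sigma$. At the money, therefore,
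\[
R^*\ge\Var\av{H\,|\,\hat\sigma}\sim\frac{N}{2\pi}\Var\hat\sigma .
\]

The Gaussian theory is nevertheless recovered when the realised variance fluctuates little and no single increment matters. Let $x_k$ be any martingale with finite fourth moments and fixed $x_0$. Let $\sigma_T^2=\Var x_N>0$, and
\[
\eta=\frac1{\sigma_T^4}\Big[\Var\Big(\sum_k\delta x_k^2\Big)+\sum_k\av{\delta x_k^4}\Big].
\]
The fair price is ${\cal C}=\av H$. Let ${\cal C}_G$ be its value for a Gaussian terminal price with the same mean and variance. We shall show that {\it there is an absolute constant $A$ such that}
\begin{equation}
R^*\le A\,\sigma_T^2\,\eta^{3/5},\qquad |{\cal C}-{\cal C}_G|\le A\,\sigma_T\,\eta^{2/5},
\label{dep}
\end{equation}
{\it and neither exponent can be increased.} For identically distributed independent increments, $\eta=(2\kappa+5)/N$ and (\ref{term}) is linear in $\eta$, so dependence really changes the exponent. The method is the embedding used by Heyde and Brown \cite{HB}, who obtained the exponent $1/5$ for distribution functions. The hedge follows the variance clock, an idea due to Bick \cite{Bick}.

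\subsection{Upper bounds}

Normalise $x_0=0$ and $\sigma_T=1$, put $h=\eta^{2/5}$, and let $\lesssim$ denote an inequality up to an absolute constant. We may assume $h\le1/2$, since $R^*\le1$ and $|{\cal C}-{\cal C}_G|\le2$.

Skorokhod's construction \cite[Appendix I]{HH} represents $x_k$ as $B_{T_k}$, for a Brownian motion $B$ in a filtration ${\cal G}_t$. The conditional law of $\delta x_k$ given the past prices is a mixture of centred laws on at most two points. One draws such a pair with fresh randomness at time $T_{k-1}$, and $T_k$ is the first later time at which $B-x_{k-1}$ reaches it. Given $x_0,\dots,x_k$, the later prices are then independent of ${\cal G}_{T_k}$.

Put $\tau_k=T_k-T_{k-1}$ and $S=T_N$. The variables $\delta x_k^2-\tau_k$ are martingale differences. It\^o's formula, applied to the square and the fourth power of $B_t-x_{k-1}$, gives
\[
\av{(\delta x_k^2-\tau_k)^2}=4\Big\langle\int_{T_{k-1}}^{T_k}(B_t-x_{k-1})^2dt\Big\rangle=\frac23\av{\delta x_k^4}.
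\]
It follows that
\begin{equation}
\sum_k\av{\tau_k^2}\lesssim h^{5/2},\qquad\av{(S-1)^2}\lesssim h^{5/2}.
\label{clock}
\end{equation}

Let $M_t=P(B_1>x_s\,|\,{\cal G}_t)$ for all $t\ge0$. This is the Gaussian hedge: $(B_1-x_s)^+={\cal C}_G+\int_0^1M_t\,dB_t$. We split its error into
\[
J=H-{\cal C}_G-\int_0^SM_t\,dB_t,\qquad J'=\int_0^SM_t\,dB_t-\sum_kM_{T_{k-1}}\delta x_k .
\]
Write $\Psi(x,y)=(y-x_s)^+-(x-x_s)^+-\ind{x>x_s}(y-x)$. On $\{S\ge1\}$ we have $J=\Psi(B_1,B_S)$, and on $\{S<1\}$ we have $J=-\av{\Psi(B_S,B_1)\,|\,{\cal G}_S}$. With $\Delta=B_S-B_1$, both values of $\Psi$ lie between $0$ and $|\Delta|\,\ind{|B_1-x_s|\le|\Delta|}$. The Burkholder--Davis--Gundy inequality and (\ref{clock}) give $\av{\Delta^4}\lesssim h^{5/2}$. Separating $|\Delta|\le\sqrt h$ from $|\Delta|>\sqrt h$, we obtain for $q=1,2$
\begin{equation}
\av{|J|^q}\le h^{q/2}\Big[P(|B_1-x_s|\le\sqrt h)+\av{\Delta^4}/h^2\Big]\lesssim h^{(q+1)/2}.
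\label{J}
\end{equation}
Since $\av J={\cal C}-{\cal C}_G$, the case $q=1$ is the price bound in (\ref{dep}).

For $J'$, It\^o's isometry and the conditional Jensen inequality give
\[
\av{J'^2}=\sum_k\Big\langle\int_{T_{k-1}}^{T_k}(M_t-M_{T_{k-1}})^2dt\Big\rangle\le\sum_k\av{\tau_k(M_{T_k}-M_{T_{k-1}})^2}.
\]
Split $M$ into $M'_t=M_{\min(t,1-h)}$ and $M''=M-M'$. The quadratic variation of $M'$ grows at rate at most $1/h$. By the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities, its contribution to the last sum is $\lesssim\sum_k\av{\tau_k^2}/h$. The increments of the martingale $M''$ are bounded by one, and $\tau_k\le h+\tau_k^2/h$. Its contribution is therefore at most
\[
h\,\av{(M_1-M_{1-h})^2}+\sum_k\av{\tau_k^2}/h .
\]
Now $M_{1-h}$ predicts $M_1$ at least as well as $\ind{B_{1-h}>x_s}$ does. Thus $\av{(M_1-M_{1-h})^2}$ is at most the probability that $x_s$ lies between $B_{1-h}$ and $B_1$. This is $\lesssim\sqrt h$, because $B_{1-h}$ has a bounded density and is independent of the last increment. With (\ref{clock}), we obtain $\av{J'^2}\lesssim h^{3/2}$.

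The writer observes only the prices, and uses $\phi_k=\av{M_{T_{k-1}}\,|\,x_0,\dots,x_{k-1}}$ with the initial capital ${\cal C}_G$. By the conditional independence noted above, $-\Delta W=\av{J+J'\,|\,x_0,\dots,x_N}$. Hence $R^*\le\av{(J+J')^2}\lesssim h^{3/2}=\eta^{3/5}$.

\subsection{Optimality of the exponents}

Let $x_0=x_s=0$ and let $h$ be small. Take $N-1\ge h^{-5/2}$ independent centred Gaussian increments, each of variance $1/(N-1)$. If $|x_{N-1}|>\sqrt h/2$, the last increment is zero. Otherwise, which happens with a probability of order $\sqrt h$, it takes the values $-\sqrt h,0,\sqrt h$ with equal probabilities. Then $\eta$ is of order $h^{5/2}$, and $\sigma_T^2=1+O(h^{3/2})$.

When $|x_{N-1}|\le\sqrt h/2$, the second difference of the pay-off over the three outcomes is $\Gamma=\sqrt h-|x_{N-1}|\ge\sqrt h/2$. The writer's portfolio is affine in the last increment, so the conditional mean square error of any strategy is at least $\Gamma^2/18$. This gives $R^*\gtrsim h^{3/2}$. The last step also adds $\Gamma/3$ to the conditional price, so ${\cal C}-1/\sqrt{2\pi}\gtrsim h$, whereas ${\cal C}_G=1/\sqrt{2\pi}+O(h^{3/2})$. Both bounds in (\ref{dep}) are thus attained up to constants.

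In this example the terminal distribution is symmetric and $\av{x_N^4}=3+O(h^{5/2})$, so $\kappa_T=O(h^{3/2})$. The correction to the at-the-money price, of order $h$, is much larger than $|\kappa_T|$. A smile correction linear in the kurtosis, as in \cite{BP}, therefore needs more than uncorrelated increments and a nearly Gaussian terminal distribution.

\section{Conclusion}

For independent, identically distributed returns, the single number $\Lambda$, computed from one time step, bounds the residual risk of a call at every maturity and for every average return. At zero average return the constant is exact. The perfect hedges of the binomial and Black--Scholes models are the cases $\Lambda=0$ and $\Lambda\to0$. For arbitrary martingales the Gaussian results are still recovered, with the optimal exponents $3/5$ for the risk and $2/5$ for the price. The best constant at non-zero average return, and the extension of (\ref{dep}) to prices with a drift, remain open.

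\end{document}
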